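\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{{\cal F}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bD}{{\boldsymbol\Delta}}

\begin{document}
\begin{center}
{\Large\bf An uncertainty bound for the longitudinal gluon
distribution in a nucleon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The longitudinal gluon distribution is bounded from below by applying
positivity at fixed impact parameter. The improved Soffer--Teryaev bound
is the first term of the resulting inequality. The new term is governed
by the transverse size of the nucleon and does not require polarized
gluons. In the twist-two approximation it gives a bound in terms of
measured quantities which, for a typical input, exceeds the earlier one
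by more than an order of magnitude at $x\leq 0.1$. A moment inequality
for the longitudinal chromoelectric and chromomagnetic fields is obtained
without this approximation.
\end{abstract}

A free gluon has two polarization states, but the field of a gluon bound
in a nucleon also has a component along the direction of motion. The
corresponding twist-four distribution $G_L(x)$ was introduced by Gorsky
and Ioffe \cite{GI}. Soffer and Teryaev \cite{ST98} bounded it from below
through its interference with transverse gluons. This interference is
the twist-three distribution $\Delta G_T(x)$, which they evaluated in the
twist-two approximation \cite{ST97,HTY},
\be
\label{WW}
\Delta G_T(x)=\int_x^1\frac{dy}{y}\,\Delta G(y)~.
\ee
They later strengthened the bound by replacing the unpolarized
distribution $G$ with $G_+=(G+\Delta G)/2$ \cite{ST00}. This version, the
strongest known to us, reads\footnote{We keep the normalization fixed by
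the density matrix, eq.~(1) of \cite{ST98}. The interference helicity
amplitude is then $\Delta G_T/\sqrt2$, and the amplitude inequality of
\cite{ST00} gives (\ref{old}), as shown below. The coefficient printed in
\cite{ST98,ST00} is four times larger, which amounts to a rescaling of
$G_L$.}
\be
\label{old}
G_L(x)\geq\frac{[\Delta G_T(x)]^2}{2G_+(x)}~.
\ee

The right-hand side is quadratic in the gluon polarization. It is
therefore small, and it gives no information if $\Delta G=0$. However,
the reason offered in \cite{ST98} for the existence of longitudinal
gluons is confinement to a finite region, which has nothing to do with
the nucleon spin. The size of this region is measured by generalized
parton distributions (GPDs), whose positivity in impact parameter space
is well understood at twist two \cite{IP}.

Our purpose is to bring this size into the bound. We derive the best
inequality allowed by positivity at zero skewness, eq.~(\ref{best}), and
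show that (\ref{old}) is only its first term. It leads to the explicit
bound (\ref{main}), which rests on an approximation of the same kind as
(\ref{WW}), and to the moment inequality (\ref{mom}), which does not.

We begin with the gluon density matrix between nucleons of different
transverse momenta. Let $n^2=0$ and $p\cdot n=p'\cdot n=1$. We write
$P=(p+p')/2$, $\Delta=p'-p$, $t=-\bD^2$, and denote by $M$ the nucleon
mass and by $s,s'$ the light-front helicities. Vectors used as indices
stand for contractions, and $i,j=1,2$ are transverse indices. Define
\be
\label{dm}
\Phi^{\alpha\beta}_{s's}(x,\bD)=\frac1x\int\frac{d\lambda}{2\pi}\,
e^{i\lambda x}\,
\la p',s'|\cF^\alpha_{p'}(0)\,\cF^\beta_p(\lambda n)|p,s\ra~,
\ee
where straight Wilson lines are understood and
\be
\cF^i_p=F^{ni}~,\qquad \cF^L_p=F^{np}/M~,\qquad
\cF^B_p=\tilde F^{np}/M~,
\ee
with $\tilde F^{+-}=F^{12}$. For $p_\perp=0$ the last two are proportional
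to the longitudinal chromoelectric and chromomagnetic fields. It is
essential that each is contracted with the momentum of the state on which
it acts. This makes (\ref{dm}) invariant under transverse boosts, so that
it depends on $p_\perp$ and $p'_\perp$ only through $\bD$.

For a field of momentum $xp$, the components $\cF^i$ and $\cF^L$ are
$-ix$ times its amplitudes along the transverse unit vectors and along
$e_L=Mn-p/M$. Hence at $\bD=0$ we have the gauge-invariant form of the
density matrix of \cite{ST98}, with the same normalization:
\be
\label{fwd}
\Phi^{ii}=G~,\qquad \Phi^{LL}=G_L~,\qquad
\Phi^{iL}=\frac i2\,\Delta G_T\,\epsilon^{ij}\sigma^j~,\qquad
\Phi^{BB}\equiv G_B~.
\ee
The Pauli matrices act on the nucleon helicity. Twist-four correlators of
this type also appear in \cite{Ji}.

At $\bD\neq0$ the interference survives the average over $s=s'$, denoted
by a bar. Rotations and parity allow one function for each longitudinal
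field,
\be
\label{K}
\bar\Phi^{iL}=-\frac{\Delta^i}{4xM}\,K_L(x,t)~,\qquad
\bar\Phi^{iB}=\frac{\epsilon^{ij}\Delta^j}{4xM}\,K_B(x,t)~.
\ee
We omit the argument $t$ when it is zero.

We first need the analogue of (\ref{WW}) for $K_L$ and $K_B$. We use the
light-ray operator method \cite{BB} and the standard properties of
correlators of twist two and three: they vanish for $|x|>1$, and the order
of the fields is immaterial \cite{Jaffe}. Take the frame $P_\perp=0$. Let
$\bar n$ be the null vector in the plane of $P$ and $n$ with
$n\cdot\bar n=1$, and let $m=(e_1-ie_2)/\sqrt2$, with complex conjugate
$\bar m$. Put $\zeta=\bar m\cdot\Delta$, $\bar\zeta=m\cdot\Delta$ and
\be
\phi_0=F^{nm}~,\qquad
\phi_1=\tfrac12(F^{n\bar n}+F^{\bar mm})=\tfrac12(F^{n\bar n}-iF^{12})~.
\ee
The field $\phi_0$ annihilates a gluon of helicity $+1$. The Yang--Mills
equation and the Bianchi identity give
\be
D_nF^{n\bar n}=D_{\bar m}\phi_0+D_m\bar\phi_0-j~,\qquad
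D_nF^{\bar mm}=D_{\bar m}\phi_0-D_m\bar\phi_0~,
\ee
where $j=n_\nu D_\mu F^{\mu\nu}$ is the quark colour current. Their sum is
\be
\label{eom}
D_{\bar m}\phi_0=D_n\phi_1+j/2~.
\ee

Let $\la\ldots\ra$ be the helicity-averaged matrix element between $p'$ and
$p$, and let an argument $\lambda$ denote the point $\lambda n$. Rotational
invariance allows us to write
\be
\label{par}
\begin{split}
\la\bar\phi_0(0)\phi_0(\lambda)\ra&=\frac12\int dx\,e^{-i\lambda x}H~,
\qquad
\la\bar\phi_0(0)\phi_1(\lambda)\ra=-\frac\zeta4\int dx\,e^{-i\lambda x}Y~,\\
\la\phi_0(0)\phi_0(\lambda)\ra&=\frac{\bar\zeta}{2\zeta}
\int dx\,e^{-i\lambda x}T~,\qquad
\la\phi_0(0)\phi_1(\lambda)\ra=-\frac{\bar\zeta}4\int dx\,e^{-i\lambda x}Z~,
\end{split}
\ee
with functions of $x$ and $t$, integrated over $-1\leq x\leq1$. Here $H$ is
the usual gluon GPD, equal to $xG$ at $t=0$. The twist-two function $T$
describes linearly polarized gluons, and it vanishes at $t=0$ because its
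matrix element is proportional to $\bar\zeta^2$. The remaining correlators
follow by a reflection, which interchanges barred and unbarred quantities.
PT invariance makes $Y$ and $Z$ real, and hermiticity then makes them odd
in $x$. From $p=P-\Delta/2$ we have
$M(\cF^L_p-i\cF^B_p)=2\phi_1+\zeta\phi_0$. Together with
$F^{ni}=-\bar m^i\phi_0-m^i\bar\phi_0$, this gives
\be
\label{KYZ}
K_{L,B}=(Y-H)\pm(Z-T)~.
\ee

Two exact identities determine $Y$ and $Z$. Both use the following rule.
If each point $\tau n$ of the light ray is displaced by $v(\tau)\bar m$,
the fields at its ends change by $vD_{\bar m}$, and the Wilson line
produces the insertion $-ig\int_0^\lambda d\tau\,v(\tau)\bar\phi_0(\tau)$.
The inserted field is a matrix in the adjoint representation, and
$[D_\mu,D_\nu]=igF_{\mu\nu}$.

For the first identity we rotate the light ray, keeping the states fixed:
$\delta n=\bar m$, $\delta m=\bar n$, $\delta\bar m=\delta\bar n=0$. This is
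a complex combination of infinitesimal Lorentz transformations. It gives
$\delta\phi_0=2\phi_1$, $\delta\bar\phi_0=0$ and $v(\tau)=\tau$. For any null
$n$, the definition of the gluon GPDs \cite{Diehl} is
\be
\label{gpd}
\begin{split}
\la p'|\bar\phi_0(0)\phi_0(\lambda)|p\ra={}&\frac{P\cdot n}{4}
\int dx\,e^{-i\lambda(xP-\Delta/2)\cdot n}\\
&\times\bar u'\Big[\gamma^n(H+\gamma_5\tilde H)
+\frac{i\sigma^{n\Delta}}{2M}E
+\frac{\Delta\cdot n}{2M}\gamma_5\tilde E\Big]u~,
\end{split}
\ee
where $\tilde H=x\Delta G$ in the forward limit. We have
$\delta(P\cdot n)=0$ and $\delta(\Delta\cdot n)=\zeta$. The change of
skewness does not contribute, since the GPDs are even in it. In our frame
the helicity average of $\bar u'\gamma^nu$ is $2$, and that of
$\bar u'\gamma^{\bar m}\gamma_5u$ is $-\zeta$. The averages of
$\gamma^{\bar m}$, $\gamma^n\gamma_5$, $\gamma_5$, $\sigma^{n\Delta}$ and
$\sigma^{\bar m\Delta}$ vanish. Varying both sides of (\ref{gpd}) and using
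(\ref{eom}), we obtain
\be
\label{id1}
\begin{split}
(2+\lambda\partial_\lambda)\la\bar\phi_0(0)\phi_1(\lambda)\ra={}&
\frac\zeta4\int dx\,e^{-i\lambda x}(i\lambda H-\tilde H)
-\frac\lambda2\la\bar\phi_0(0)j(\lambda)\ra\\
&+ig\int_0^\lambda d\tau\,\tau\,
\la\bar\phi_0(0)\bar\phi_0(\tau)\phi_0(\lambda)\ra~.
\end{split}
\ee

For the second identity we translate $\phi_0(0)\phi_0(\lambda)$ along
$\bar m$. Now $v=1$, and the matrix element is multiplied by $i\zeta$. We
apply (\ref{eom}) at both ends. The two terms containing $\phi_1$ are equal
because $Z$ is odd, so that
\be
\label{id2}
\begin{split}
2\partial_\lambda\la\phi_0(0)\phi_1(\lambda)\ra={}&
i\zeta\la\phi_0(0)\phi_0(\lambda)\ra
-\frac12\la j(0)\phi_0(\lambda)+\phi_0(0)j(\lambda)\ra\\
&+ig\int_0^\lambda d\tau\,\la\phi_0(0)\bar\phi_0(\tau)\phi_0(\lambda)\ra~.
\end{split}
\ee

The twist-two approximation consists in dropping the quark--gluon and
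three-gluon correlators in these identities. Applied to a transversely
polarized nucleon at $\Delta=0$, the same rotation then reproduces
(\ref{WW}). In the present case we get
$Y-x\partial_xY=\tilde H-\partial_xH$ and $xZ=T$. Integrating from $x=1$ and
using (\ref{KYZ}), we find
\be
\label{KWW}
K_{L,B}(x,t)=\frac{1-x}{x}(H\pm T)
+x\int_x^1\frac{dy}{y^2}\Big[\tilde H(y,t)-\frac2yH(y,t)\Big]~.
\ee
At $t=0$ both functions reduce to
\be
\label{K0}
K(x)=(1-x)G(x)-2x\int_x^1\frac{dy}{y^2}\,G(y)+x\,\Delta G_T(x)~,
\ee
with $\Delta G_T$ given by (\ref{WW}). The last two terms are the known
twist-two part of the gluon spin-orbit correlation \cite{SO}, which
provides a check. Unlike $\Delta G_T$, the function $K$ does not vanish for
unpolarized gluons.

One moment can be found with no such approximation. Take the term linear
in $\lambda$ in (\ref{id1}), and set $\lambda=0$ in (\ref{id2}). The
three-gluon terms drop out, and the quark terms reduce to the single local
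matrix element
\be
\la F^{ni}(0)j(0)\ra=if\Delta^i+O(\Delta^3)~.
\ee
At $t=0$ this gives
\be
3\int_0^1dx\,xY=\int_0^1dx\,(xG+x^2\Delta G)-f~,\qquad
\int_0^1dx\,xZ=-f~.
\ee
We have assumed, as usual, that these moments receive no contribution
concentrated at $x=0$. By (\ref{KYZ}),
\be
\label{sr}
\int_0^1dx\,xK_L=\frac{W-4f}{3}~,\qquad
\int_0^1dx\,xK_B=\frac{W+2f}{3}~,
\ee
where
\be
W=\int_0^1dx\,\big[x(1-3x)G(x)+x^2\Delta G(x)\big]~.
\ee
Note that $f$ cancels in the moment of $K_L+2K_B$.

We now turn to positivity. Inserting intermediate states in (\ref{dm}), in
the light-cone gauge, we have for $0<x<1$
\be
\label{gram}
\Phi^{\alpha\beta}_{s's}=\frac1x\sum_X\delta(1-x-p_X\cdot n)\,
\la X|\cF^\alpha_{p'}(0)|p',s'\ra^*\,\la X|\cF^\beta_p(0)|p,s\ra~.
\ee
This representation is also the basis of \cite{ST98,ST00}. It refers to
unsubtracted correlators, and ultraviolet subtractions may spoil
positivity even at twist two \cite{CRS}. Like those papers, we adopt it as
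our hypothesis and do not study renormalization.

The kernel (\ref{gram}) is positive and depends only on
$p'_\perp-p_\perp$. By Bochner's theorem, as in \cite{IP}, the matrix
\be
\rho^{\alpha\beta}_{s's}(x,\bb)=\int\frac{d^2\Delta}{(2\pi)^2}\,
e^{-i\bb\cdot\bD}\,\Phi^{\alpha\beta}_{s's}(x,\bD)
\ee
is positive semidefinite at every impact parameter $\bb$. Let $\rho_\perp$
be its $4\times4$ twist-two block $\rho^{ij}_{s's}$, and let $c$ be the
column $\rho^{iL}_{s+}$. For four-component functions $w^i_s(\bb)$ define
\be
(w,w')=\int d^2b\;w^\dagger\rho_\perp w'~,\qquad
a(w)=\int d^2b\;w^\dagger c~.
\ee
Since $\int d^2b\,\rho^{LL}_{++}=G_L$, the Cauchy--Schwarz inequality gives
\be
\label{CS}
|a(w)|^2\leq G_L\,(w,w)
\ee
for every $w$. The best choice is $w=\rho_\perp^{-1}c$, where the inverse
is taken on the range of $\rho_\perp$, which contains $c$ by positivity.
Thus
\be
\label{best}
G_L(x)\geq\int d^2b\;c^\dagger\rho_\perp^{-1}c~.
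\ee
No stronger bound in terms of the twist-two and twist-three entries
follows from $\rho\geq0$. Indeed, if ${\sf C}$ is the whole off-diagonal
block, we may choose the longitudinal block equal to
${\sf C}^\dagger\rho_\perp^{-1}{\sf C}$. The resulting matrix is positive,
has the same symmetries and saturates (\ref{best}).

Two simple test functions show what has been gained. The first, $w_0$, is
independent of $\bb$ and selects a gluon of helicity $-1$ in a nucleon of
helicity $-1/2$. By (\ref{fwd}), with a suitable phase,
\be
(w_0,w_0)=G_+~,\qquad a(w_0)=\Delta G_T/\sqrt2~,
\ee
so that (\ref{CS}) is precisely (\ref{old}). The second is the radial
function $w_1=ib^i\delta_{s+}$. By parity, $b^i\rho^{iL}_{++}$ and
$b^ib^j\rho^{ij}_{++}$ may be replaced by their helicity averages. Under
the integral over $\bb$, a factor $b^i$ becomes
$-i\partial/\partial\Delta^i$ at $\bD=0$. Hence (\ref{K}) gives
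\be
a(w_1)=\frac{K_L(x)}{2xM}~,\qquad
(w_1,w_1)=\int d^2b\;b^ib^j\bar\rho^{ij}\equiv N_r(x)~.
\ee
Let $\kappa=(w_0,w_1)$, which is a twist-two quantity like $N_r$. The
function $w_1-\kappa w_0/G_+$ is orthogonal to $w_0$. Optimizing
(\ref{CS}) over the span of the two, we obtain
\be
\label{two}
G_L\geq\frac{\Delta G_T^2}{2G_+}
+\frac{1}{N_r-|\kappa|^2/G_+}
\left|\frac{K_L}{2xM}-\frac{\kappa^*\Delta G_T}{\sqrt2\,G_+}\right|^2~.
\ee
The denominator is the squared norm of $w_1-\kappa w_0/G_+$. So
(\ref{two}) is strictly stronger than (\ref{old}), unless the two terms
inside the modulus happen to cancel.

To obtain a bound which does not involve $\kappa$, we use $w_1$ alone. We
treat the magnetic field in the same way, with the azimuthal function
$i\epsilon^{ij}b^j\delta_{s+}$, whose squared norm we call $N_a$. The
result is
\be
\label{unc}
K_L^2\leq4x^2M^2\,G_L\,N_r~,\qquad K_B^2\leq4x^2M^2\,G_B\,N_a~.
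\ee
The norms $N_r$ and $N_a$ are nonnegative, and their sum is
\be
\label{size}
N_r+N_a=\int d^2b\;\bb^2\bar\rho^{ii}
=\frac4x\,\frac{\partial H}{\partial t}\Big|_{t=0}
\equiv\la b^2\ra_x\,G(x)~.
\ee
Here $\la b^2\ra_x$ is the mean squared impact parameter of the gluons,
which is measured in exclusive $J/\psi$ production. Equations
(\ref{CS})--(\ref{size}) do not use the twist-two approximation. If we now
insert (\ref{K0}) and use $N_r\leq\la b^2\ra_xG$, we arrive at
\be
\label{main}
G_L(x)\geq
\frac{\Big[(1-x)G(x)-2x\displaystyle\int_x^1\frac{dy}{y^2}\,G(y)
+x\int_x^1\frac{dy}{y}\,\Delta G(y)\Big]^2}
{4x^2M^2\,\la b^2\ra_x\,G(x)}~.
\ee
The same bound holds for $G_B$, and the sum $G_L+G_B$ is at least four
times the right-hand side.

For a moment, the approximation can be removed. From (\ref{unc}),
(\ref{size}) and the Cauchy--Schwarz inequality,
\be
|K_L+2K_B|\leq2xM\sqrt{(G_L+4G_B)\,\la b^2\ra_xG}~.
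\ee
We multiply by $x$, integrate and apply the same inequality once more. By
(\ref{sr}), the integral of $x(K_L+2K_B)$ is $W$. By (\ref{size}),
$\int_0^1dx\,x\la b^2\ra_xG=4A_g'(0)$, where $A_g(t)=\int_0^1dx\,H$ is the
gluon gravitational form factor. Therefore
\be
\label{mom}
\int_0^1dx\,x^3\,\big[G_L(x)+4G_B(x)\big]\geq
\frac{W^2}{16M^2A_g'(0)}~.
\ee
The right-hand side contains only twist-two quantities, although no
three-parton correlator has been neglected. For $G_L$ alone the same steps
give
\be
\label{momL}
\int_0^1dx\,x^3G_L(x)\geq\frac{(W-4f)^2}{144M^2A_g'(0)}~.
\ee
The number $f$ is a form factor of the colour Lorentz force at $t=0$, and
form factors of this kind have been computed on the lattice \cite{force}.

To see the size of the improvement, take the illustrative input
$xG=\Delta G\propto(1-x)^5$. It gives $\Delta G_T/G=0.08$ at $x=0.1$, close
to the value used in \cite{ST98}. We set $\la b^2\ra_x=0.3$~fm$^2$, that is
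$M^2\la b^2\ra_x=6.8$. This is on the large side for $x\geq0.01$
\cite{FSW}, and hence conservative. All the integrals are elementary. With
$S_k=-\ln x-\sum_{l=1}^k(1-x)^l/l$,
\be
\frac{\Delta G_T}{G}=\frac{xS_5}{(1-x)^5}~,\qquad
\frac{K}{xG}=\frac{4+x}{1-x}+\frac{x(S_5-20S_3)}{(1-x)^5}~,
\ee
and the lower bounds on $G_L/G$ are
\begin{center}
\begin{tabular}{c|ccc}
$x$ & $0.01$ & $0.1$ & $0.3$\\ \hline
from (\ref{old}) & $0.00062$ & $0.0058$ & $0.0064$\\
from (\ref{main}) & $0.45$ & $0.16$ & $0.042$
\end{tabular}
\end{center}
The gain is a factor of about $700$, $27$ and $7$, respectively. It
persists at all three points even if (\ref{old}) is multiplied by four, as
printed in \cite{ST00}. For the same input $W=\frac{17}{28}\int_0^1dx\,xG$,
and (\ref{mom}) becomes
\be
\int_0^1dx\,x^3(G_L+4G_B)\geq0.37\int_0^1dx\,x^3G~.
\ee

The behaviour at the end points changes as well. For the input above, the
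bound (\ref{old}) on $G_L/G$ tends to zero both at small and at large $x$.
If $xG\sim x^{-\omega}$ at small $x$, with $\omega>0$, then
$K/G\to\omega/(2+\omega)$, and the bound (\ref{main}) on $G_L/G$ grows like
$1/(x^2\la b^2\ra_x)$. At large $x$, let $G\sim(1-x)^\nu$ with $\nu>2$. If
the gluon stays at a finite distance from the spectators, then
$\la b^2\ra_x\leq(1-x)^2R^2$ for some $R$ \cite{Bur}. Using only
$|\Delta G|\leq G$ in (\ref{main}), we find
\be
\liminf_{x\to1}\frac{G_L(x)}{G(x)}\geq
\left[\frac{\nu-2}{2(\nu+1)MR}\right]^2>0~.
\ee
These limits and the table depend on the twist-two approximation, whose
accuracy for $K_L$ is not known. It calls for most caution at small $x$,
where the first two terms of (\ref{K0}) largely cancel. The inequalities
(\ref{best}), (\ref{two}), (\ref{unc}), (\ref{mom}) and (\ref{momL}) do not
depend on it.

The meaning of (\ref{unc}) is clearest for a free field. There Gauss's law
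makes $\cF^L$ equal, up to a sign, to $k^i\cF^i/(xM)$, where ${\bf k}$ is
the transverse momentum of the gluon relative to the nucleon. If the gluon
polarization is uncorrelated with its motion, then
$G_L=\la k^2\ra G/(2x^2M^2)$, $N_r=\la b^2\ra G/2$ and $K_L=(1-x)G$. In
this case (\ref{unc}) becomes $\la k^2\ra\la b^2\ra\geq(1-x)^2$, which is
Heisenberg's relation for the gluon and the spectators. The new bound is
its gauge-invariant counterpart. It makes quantitative the suggestion of
\cite{ST98} that longitudinal gluons are a consequence of the finite size
of the nucleon.

\end{document}
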